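\documentclass[11pt,reqno]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\DeclareMathOperator{\Hom}{\mathsf{Hom}}
\DeclareMathOperator{\Ext}{\mathsf{Ext}}
\DeclareMathOperator{\Ho}{\mathsf H}
\DeclareMathOperator{\supp}{\mathsf{supp}}
\DeclareMathOperator{\Ind}{\mathsf{Ind}}
\DeclareMathOperator{\Res}{\mathsf{Res}}
\DeclareMathOperator{\FM}{\mathsf{FM}}
\DeclareMathOperator{\Ann}{\mathsf{Ann}}
\DeclareMathOperator{\Bs}{\mathsf{Bs}}
\DeclareMathOperator{\id}{\mathsf{id}}
\newcommand{\D}{\mathsf D}
\newcommand{\IA}{\mathbb A}
\newcommand{\IC}{\mathbb C}
\newcommand{\IP}{\mathbb P}
\newcommand{\IZ}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
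\newcommand{\cX}{\mathcal X}
\newcommand{\reg}{\mathcal O}
\newcommand{\fm}{\mathfrak m}
\renewcommand{\theta}{\vartheta}
\renewcommand{\phi}{\varphi}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Semi-Orthogonal Indecomposability in Families of Complex Orbifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In every dimension $n\ge 4$, we construct a smooth family of complex projective orbifolds such that the derived category of the central fibre has no non-trivial semi-orthogonal decomposition, while that of every other fibre has one. The coarse spaces are minimal models of general type with terminal singularities. This answers, for orbifolds, the characteristic zero case of a question of Bastianelli, Belmans, Okawa, and Ricolfi. The case of smooth varieties remains open. Our main tool is a new obstruction to semi-orthogonal decompositions which uses forms of degree $n-1$ in place of canonical forms.
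\end{abstract}

\maketitle

\section{Introduction}

Semi-orthogonal decompositions of the bounded derived category $\D(X)$ of a smooth projective variety are expected to mirror its minimal model program. For example, Kawatani and Okawa \cite{KO} conjectured that $X$ is minimal whenever $\D(X)$ is \emph{indecomposable}, that is, has no non-trivial semi-orthogonal decomposition. This was recently proved in dimensions three and four by Wu and Zhang \cite{WZ}.

From dimension three on, minimal models can be singular. When they have quotient singularities, the category attached to them in this picture is the derived category of the associated orbifold; see \cite{Kaw}. For a global quotient $X/G$, this is the equivariant derived category $\D_G(X)\cong\D([X/G])$.

Minimality does not imply indecomposability, as Enriques surfaces show, and no geometric characterisation of indecomposability is known. A first test for any such characterisation is the behaviour in families. Bastianelli, Belmans, Okawa, and Ricolfi asked the following.

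\begin{question}[{\cite[Question C]{BBOR}}]\label{q}
Consider a smooth projective family over an irreducible base, and assume that one fibre has an indecomposable derived category. Which further hypotheses guarantee that the same holds for all fibres?
\end{question}

Some hypothesis is needed. As explained in \cite[Sect.\ 2]{BBOR}, a supersingular Enriques surface in characteristic $2$ has an indecomposable derived category, but deforms to classical Enriques surfaces, whose structure sheaves are exceptional. This example relies on a jump of the geometric genus, which cannot happen over $\IC$. So the obvious candidate for a sufficient hypothesis is that the characteristic is zero.

The main criteria for indecomposability point in this direction. By \cite{KO}, one of the two pieces of any decomposition is supported on the base locus of $|\omega_X|$. This was refined using paracanonical systems by Lin \cite{Lin}. Pirozhkov proved indecomposability for varieties which are finite over an abelian variety \cite{Pir--stably}, and for minimal varieties whose canonical base locus has dimension at most one \cite[Cor.\ 7.4]{Pir--curves}; see also \cite{CN}. Over $\IC$, the dimension of the canonical base locus is upper semi-continuous \cite[Sect.\ 2]{BBOR}, so a bound on it passes from one fibre to the nearby ones. It is known that phantom subcategories can exist on the general member of a complex family and be absent from a special one; compare \cite{Krah} and \cite{BK}. There, however, all members are rational surfaces, hence have decomposable derived categories.

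We show that characteristic zero is not sufficient for orbifolds, even for those associated to minimal models of general type.

\begin{theorem}\label{thm:main}
Let $n\ge 4$ and $G=\IZ/3\IZ$. There are an open neighbourhood $T\subset\IA^1_\IC$ of $0$ and a smooth projective morphism $\cX\to T$ with connected $n$-dimensional fibres $X_t$, together with a fibrewise $G$-action, such that the following holds.
\begin{enumerate}
\item For every $t\in T$, the fixed point locus $X_t^G$ has codimension $3$. The quotient $X_t/G$ has terminal singularities, and its canonical divisor is nef and big.
\item The category $\D_G(X_0)$ is indecomposable.
\item For every $t\neq 0$, the category $\D_G(X_t)$ has a non-trivial semi-orthogonal decomposition. If $n=4$, it contains an exceptional object.
\end{enumerate}
\end{theorem}

The stabilisers are essential for our construction. We do not decide whether there is a family of smooth complex projective \emph{varieties} with properties (2) and (3), which is the setting in which Question \ref{q} was posed; see Section \ref{subsect:varieties}.

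The difficult part is (2). Along the fixed point locus, $G$ acts non-trivially on $\omega_{X_0}$. Hence, all invariant canonical forms vanish there, even those which are only defined locally, and the method of \cite{KO} cannot exclude a piece supported on this locus. We use forms of the next lower degree.

\begin{theorem}\label{thm:forms}
Let a finite group $G$ act on a smooth complex projective variety $X$ of dimension $n$ such that $X^g$ has codimension at least $2$ for every $g\neq 1$. Let $\cA\subset\D_G(X)$ be an admissible subcategory whose support $Z$ is different from $X$. Let $U$ be a $G$-invariant open neighbourhood of $Z$, and $\theta\in\Ho^0(U,\Omega^{n-1}_U)^G$. Then
\[
 df\wedge\theta\in I_Z\cdot\omega_U\qquad\text{for every local section $f$ of $I_Z$,}
\]
where $I_Z\subset\reg_U$ is the radical ideal sheaf of $Z$.
\end{theorem}

In other words, $Z$ is invariant under the foliation by curves defined by $\theta$. The group may be trivial, so Theorem \ref{thm:forms} also applies to varieties. It is important that $\theta$ only needs to be defined near $Z$, because such a form, unlike a global one, need not deform with $X$.

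The proof of Theorem \ref{thm:forms} views $\theta$ as a Hochschild homology class and splits it using the kernels of the projection functors. This idea comes from Kuznetsov's proof of the additivity of Hochschild homology \cite{Kuz--HH}. The geometry behind Theorem \ref{thm:main} is the classical fact that a one-parameter family of $(-2)$-curves can be deformed to isolated flopping curves; see \cite{Atiyah}, \cite{Wilson}.

\medskip
\noindent
\textbf{Organisation of the Paper and Structure of the Proof.}

In Section \ref{sect:gen}, we collect facts on equivariant derived categories, including the equivariant version of the theorem of Kawatani and Okawa. In Section \ref{sect:forms}, we prove Theorem \ref{thm:forms}, and give a first application to terminal threefolds.

In Section \ref{sect:family}, we construct the family and prove Theorem \ref{thm:main}. For $n=4$, the fibres are resolutions of determinantal divisors in an abelian fivefold, and the fixed point locus is a disjoint union of rational curves. In every fibre, one piece of any decomposition must be supported on these curves. The two cases differ as follows.
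\begin{itemize}
\item For $t\neq 0$, the curves have normal bundle $\reg(-1)^{\oplus 2}\oplus\reg$, and their structure sheaves are equivariantly exceptional.
\item For $t=0$, they have normal bundle $\reg(-2)\oplus\reg^{\oplus 2}$, and there is an invariant $3$-form near the curves whose foliation is transversal to them.
\end{itemize}
In Section \ref{sect:final}, we discuss the limits of the method.

\medskip
\noindent
\textbf{Conventions.}
We work over $\IC$, and varieties are irreducible. Derived categories are bounded derived categories of coherent sheaves, and functors between them are derived. In a semi-orthogonal decomposition $\langle\cA,\cB\rangle$, we have $\Hom(\cB,\cA)=0$.

\section{Generalities on Equivariant Decompositions}\label{sect:gen}

In this and the next section, $X$ is a smooth projective variety of dimension $n$ with a faithful action of a finite group $G$.

\subsection{Generators and Supports}\label{subsect:prelim}
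For the basic properties of $\D_G(X)$, we refer to \cite[Sect.\ 4]{BKR}. We write $\Hom_G$ and $\Ext^i_G$ for the morphisms in this category. They are the $G$-invariants of the corresponding non-equivariant spaces. By Serre duality, every semi-orthogonal decomposition $\D_G(X)=\langle\cA,\cB\rangle$ satisfies
\begin{equation}\label{eq:Serre}
 \Ext^*_G(A,B\otimes\omega_X)=0\qquad\text{for all } A\in\cA,\ B\in\cB.
\end{equation}

The category $\D(X)$ has a strong generator, which can be chosen to be a vector bundle, and its box product with itself generates $\D(X\times X)$; see \cite[Sect.\ 3]{BvdB}. Every equivariant object $F$ is a direct summand of $\Ind\Res F$. So, by inducing, we get an equivariant vector bundle $\cG$ which is a strong generator of $\D_G(X)$ and such that $\cG\boxtimes\cG$ classically generates $\D_{G\times G}(X\times X)$.

Each piece $\cC$ of a semi-orthogonal decomposition of $\D_G(X)$ is strongly generated by the projection of $\cG$ to $\cC$. This has two consequences. First, $\cC$ is saturated by \cite[Thm.\ 1.3]{BvdB}, hence admissible. Second, the \emph{support}
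\[
 \supp\cC:=\bigcup_{F\in\cC}\supp F
\]
is the support of a single object. Thus, it is a closed $G$-invariant subset of $X$, which is empty only if $\cC=0$.

We will use the following without further mention. If an open set $U$ contains the support of $F'$, then morphisms $F\to F'$ are the same as morphisms $F_{\mid U}\to F'_{\mid U}$.

\subsection{Kernels of the Projection Functors}
For $K\in\D_{G\times G}(X\times X)$, we have the Fourier--Mukai transform
\[
 \FM_K\colon\D_G(X)\to\D_G(X)\,,\quad F\mapsto p_{2*}(K\otimes p_1^*F)^{G\times 1}\,.
\]
The kernel of the identity is $\cI:=\Ind_G^{G\times G}\reg_\Delta\cong\bigoplus_{g\in G}\reg_{\Gamma_g}$, where $\Gamma_g$ is the graph of $g$. We abbreviate $K\otimes\omega:=K\otimes p_2^*\omega_X$. For varieties, the following is contained in \cite[Sect.\ 3]{Kuz--HH}.

\begin{lemma}\label{lem:kernels}
Let $\D_G(X)=\langle\cA,\cB\rangle$ and $Z=\supp\cA$. There is an exact triangle
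\[
 \cQ\to\cI\xrightarrow{\ \eta\ }\cP\to\cQ[1]
\]
in $\D_{G\times G}(X\times X)$ with the following properties.
\begin{enumerate}
\item The support of $\cP$ is contained in $X\times Z$.
\item For $A\in\cA$, the induced morphism $\eta_A\colon A\to\FM_{\cP}(A)$ is an isomorphism.
\item We have $\Ext^*_{G\times G}(\cP,\cQ\otimes\omega)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\cA_X$ be the thick subcategory generated by the $\cG\boxtimes A$ with $A\in\cA$, and define $\cB_X$ likewise. By the K\"unneth formula, there are no non-zero morphisms from $\cB_X$ to $\cA_X$. Hence, the extensions of objects of $\cA_X$ by objects of $\cB_X$ form a triangulated subcategory, and the triangles exhibiting them as extensions are functorial. In particular, this subcategory is closed under direct summands. It contains $\cG\boxtimes\cG$, so it is everything. This gives the triangle, with $\cP\in\cA_X$ and $\cQ\in\cB_X$.

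Now, (1) is clear, and (3) follows from \eqref{eq:Serre} and the K\"unneth formula. Furthermore, $\FM_\cP$ takes values in $\cA$ and $\FM_\cQ$ takes values in $\cB$. For $A\in\cA$, the triangle shows that $\FM_\cQ(A)\in\cA\cap\cB=0$, which gives (2).
\end{proof}

\subsection{The Canonical Base Locus}
We denote by $\Bs_G(X)\subset X$ the common vanishing locus of the sections in $\Ho^0(X,\omega_X)^G$. The next statement and its proof are those of Kawatani and Okawa \cite{KO}. We include the argument in the form that we need.

\begin{prop}\label{prop:KO}
If $\D_G(X)=\langle\cA,\cB\rangle$, then $\supp\cA\subset\Bs_G(X)$ or $\supp\cB\subset\Bs_G(X)$.
\end{prop}

\begin{proof}
We may assume that there is a non-zero $s\in\Ho^0(X,\omega_X)^G$. Let $X_s$ be its non-vanishing locus. For $F\in\D_G(X)$, consider the triangle $B\to F\to A\xrightarrow{\delta}B[1]$ with $A\in\cA$ and $B\in\cB$. By \eqref{eq:Serre}, we have $(\id\otimes s)\circ\delta=0$. So $\delta$ vanishes on $X_s$, and
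\begin{equation}\label{eq:split}
 F_{\mid X_s}\cong A_{\mid X_s}\oplus B_{\mid X_s}\,.
\end{equation}

Let $x\in X_s$ be a point with trivial stabiliser and $F=\reg_{G\cdot x}$. As $F_{\mid X_s}$ is indecomposable, one of the two summands in \eqref{eq:split} is zero. If it is the first, then $F\to A$ vanishes since the supports are disjoint. Hence $F\in\cB$, and semi-orthogonality gives $x\notin\supp\cA$. If it is the second, we get $F\in\cA$ and $x\notin\supp\cB$ in the same way.

Let $\cC\in\{\cA,\cB\}$ be a piece with $x\notin\supp\cC$. By \eqref{eq:split} for $F=\cG$, the restriction to $X_s$ of the generator of $\cC$ is a direct summand of a vector bundle. It vanishes at $x$, hence on all of $X_s$. So $s$ vanishes on $\supp\cC$. Finally, $\supp\cA\cup\supp\cB=X$, so the other piece has full support. Thus, $\cC$ does not depend on $s$.
\end{proof}

\section{Forms of Degree $n-1$}\label{sect:forms}

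\subsection{The Natural Transformation Associated to a Form}\label{subsect:nat}
Let $U\subset X$ be a $G$-invariant open subset and $\theta\in\Ho^0(U,\Omega_U^{n-1})^G$. We get the $G$-equivariant derivation
\[
 \partial\colon\reg_U\to\omega_U\,,\quad f\mapsto df\wedge\theta\,.
\]
On $U\times U$, we push out the sequence $0\to\Delta_*\Omega_U\to\reg_{U\times U}/I_\Delta^2\to\reg_\Delta\to 0$ along the map $\Omega_U\to\omega_U$ given by the wedge product with $\theta$. The result is an extension
\[
 0\to\Delta_*\omega_U\to\cJ\to\reg_\Delta\to 0
\]
which is equivariant for the diagonal action. Convolution with it gives, for $F\in\D_G(U)$, a functorial triangle
\begin{equation}\label{eq:jet}
 F\otimes\omega_U\to J(F)\to F\xrightarrow{\ \theta_F\ }F\otimes\omega_U[1]\,.
\end{equation}
The morphism $\theta_F$ is the Atiyah class of $F$, multiplied by $\theta$. The functor $J$ is exact on sheaves. Concretely, with a suitable choice of sign, it sends a sheaf $M$ to $M\oplus(M\otimes\omega_U)$ with the module structure
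\begin{equation}\label{eq:module}
 f\cdot(m,m')=(fm,\,fm'+m\otimes\partial f)\,.
\end{equation}

\begin{lemma}\label{lem:tangent}
Let $F\in\D_G(U)$ be such that $\theta_F$ vanishes on every member of some open cover of $U$. Then the radical ideal sheaf $I$ of $\supp F$ satisfies $\partial(I)\subset I\cdot\omega_U$.
\end{lemma}

\begin{proof}
We forget the group action and work on an affine open set on which $\theta_F=0$ and on which we have trivialised $\omega_U$. Then $\partial$ is an ordinary derivation, and \eqref{eq:jet} splits. For the direct sum $M$ of the cohomology sheaves of $F$, this gives an isomorphism of modules $J(M)\cong M\oplus M$. So $\Ann M$ annihilates $J(M)$, which by \eqref{eq:module} means that $\partial(\Ann M)\subset\Ann M$.

The ideal $I$ is the radical of $\Ann M$. Let $f\in I$, say $f^r\in\Ann M$. Then $\partial^r(f^r)\in\Ann M$. As $\partial^r(f^r)\equiv r!\,(\partial f)^r$ modulo $f$, we get $(\partial f)^r\in I$, hence $\partial f\in I$.
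\end{proof}

\subsection{Supports of Admissible Subcategories}
We will show that, on objects of $\cA$, the transformation $\theta$ agrees with a globally defined transformation which vanishes away from $Z$. The following lemma says that such a transformation vanishes locally everywhere.

\begin{lemma}\label{lem:purity}
Assume that $X^g$ has codimension at least $2$ for every $g\neq 1$. Let $Z\subsetneq X$ be closed and $G$-invariant, and let $\phi\colon\cI\to\cI\otimes\omega[1]$ be a morphism in $\D_{G\times G}(X\times X)$ which vanishes on $X\times(X\setminus Z)$. Then, for every $F\in\D_G(X)$, the induced morphism $\phi_F\colon F\to F\otimes\omega_X[1]$ vanishes on every $G$-invariant affine open subset $V\subset X$.
\end{lemma}

\begin{proof}
By adjunction, the restriction of $\phi$ to the affine variety $V\times V$ is an element of
\[
 \Bigl(\,\bigoplus_{g\in G}\Ext^1_{V\times V}(\reg_\Delta,\reg_{\Gamma_g}\otimes\omega)\Bigr)^G\,.
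\]
For $g\neq 1$, the intersection $\Delta\cap\Gamma_g$ has codimension at least $2$ in the smooth variety $\Gamma_g$. So $\reg_{\Gamma_g}\otimes\omega$ has depth at least $2$ with respect to $I_\Delta$, and the corresponding summand is zero. The summand for $g=1$ is $\Gamma(V,T_V\otimes\omega_V)$, and this identification is compatible with shrinking $V$.

Hence, $\phi_{\mid V\times V}$ is a section of a vector bundle on $V$. It vanishes on the dense open subset $V\setminus Z$, so it is zero. The support of $\cI_{\mid X\times V}$ is contained in $V\times V$, because $V$ is invariant. Thus $\phi_{\mid X\times V}=0$, which implies the assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:forms}]
We apply Lemma \ref{lem:kernels} to $\D_G(X)=\langle\cA,{}^\perp\cA\rangle$. The construction of Section \ref{subsect:nat}, performed in the second variable, gives a morphism
\[
 \theta_\cP\colon\cP\to\cP\otimes\omega[1]
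\]
on $X\times U$. By Lemma \ref{lem:kernels}(1), we can regard it as a morphism on $X\times X$. By associativity of convolution, the morphism $\FM_\cP(F)\to\FM_\cP(F)\otimes\omega_X[1]$ induced by $\theta_\cP$ is $\theta_{\FM_\cP(F)}$ for every $F\in\D_G(X)$.

By Lemma \ref{lem:kernels}(3), the composition of $\theta_\cP$ with $\cP\otimes\omega[1]\to\cQ\otimes\omega[2]$ is zero. Hence, there is a morphism $\psi\colon\cP\to\cI\otimes\omega[1]$ with $(\eta\otimes\id)[1]\circ\psi=\theta_\cP$. We set
\[
 \phi:=\psi\circ\eta\colon\cI\to\cI\otimes\omega[1]\,.
\]
Let $A\in\cA$. Then $A$ and $\FM_\cP(A)$ are supported in $U$, and we have
\[
 (\eta_A\otimes\id)[1]\circ\phi_A=\theta_{\FM_\cP(A)}\circ\eta_A=(\eta_A\otimes\id)[1]\circ\theta_A\,,
\]
where the second equality is the functoriality of \eqref{eq:jet}. Since $\eta_A$ is an isomorphism, we get $\theta_A=\phi_A$.

As $\phi$ factors through $\cP$, it vanishes on $X\times(X\setminus Z)$. By Lemma \ref{lem:purity}, the morphism $\theta_A$ vanishes on all invariant affine open subsets of $U$, and these cover $U$. We conclude by applying Lemma \ref{lem:tangent} to a generator $A$ of $\cA$, whose support is $Z$.
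\end{proof}

\subsection{Terminal Threefolds}
A smooth projective variety with a finite canonical base locus has an indecomposable derived category by \cite{KO}. The proof uses that the canonical bundle is trivial near the base points, so it does not apply at a singular point of index greater than one. Theorem \ref{thm:forms} fills this gap in dimension three. We do not need this in the following sections.

\begin{cor}\label{cor:threefolds}
Let $G$ act on $X$ as in Theorem \ref{thm:forms}. Assume that $X/G$ is a terminal threefold and that $\Bs_G(X)$ is finite. Then $\D_G(X)$ is indecomposable.
\end{cor}

\begin{proof}
Otherwise, Proposition \ref{prop:KO} gives an admissible subcategory whose support $Z$ is finite and non-empty. Let $x\in Z$. By the classification of three-dimensional terminal quotient singularities \cite{MS}, the stabiliser $G_x$ is cyclic and acts on $T_x^\vee$ with weights of the form $(1,-1,a)$. So it fixes a non-zero element of $\wedge^2T_x^\vee$. This extends to a $G$-invariant $2$-form $\theta$ on an invariant affine neighbourhood of $Z$, because taking invariants is exact. There is an $f\in\fm_x=I_{Z,x}$ such that $df\wedge\theta$ does not vanish at $x$. This contradicts Theorem \ref{thm:forms}.
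\end{proof}

\section{The Family}\label{sect:family}

From now on, $G=\langle g\rangle$ has order $3$, and $\zeta$ is a primitive third root of unity. We say that a vector in a $G$-representation has \emph{weight} $j\in\IZ/3\IZ$ if $g$ acts on it by $\zeta^j$. The part of weight $j$ is denoted by a subscript $j$.

\subsection{Construction}\label{subsect:construction}
Let $E=\IC/\IZ[\zeta]$ and $Q=E^5$. We let $G$ act diagonally on $Q$ by complex multiplication, in such a way that the cotangent space at the origin has weights
\[
 (1,1,1,1,2)\,.
\]
The fixed point locus $Q^G$ consists of $3^5$ points, the cotangent spaces at all of them have these weights, and the action is free on the complement.

Let $\pi\colon Q\to Q/G$ be the quotient morphism. We fix an ample line bundle $H$ on $Q/G$ such that $\pi_*\reg_Q\otimes H$ is globally generated, and set $L:=\pi^*H$ with its natural linearisation. Note that the direct summand $H$ of $\pi_*\reg_Q\otimes H$ is globally generated too.

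\begin{lemma}\label{lem:sections}
\begin{enumerate}
\item For all $k\ge 1$ and all $j$, the sections in $\Ho^0(L^k)_j$ generate $L^k$ on $Q\setminus Q^G$.
\item Let $q\in Q^G$. The sections in $\Ho^0(L)_1$ vanish at $q$, and their differentials span the four-dimensional space $(T_q^\vee)_1\otimes L(q)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Set $\cF_j:=(\pi_*\reg_Q)_j$. Then $\Ho^0(L^k)_j=\Ho^0(\cF_j\otimes H^k)$, and $\cF_j\otimes H^k$ is globally generated. Part (1) follows since $\pi^*\cF_j\to\reg_Q$ is surjective where the action is free. For part (2), note that the stalk of $\cF_1$ at $\pi(q)$ is $(\reg_{Q,q})_1=(\fm_q)_1$. It surjects onto $(\fm_q/\fm_q^2)_1$, and this surjection factors through the fibre of $\cF_1$ at $\pi(q)$.
\end{proof}

We choose general sections $a,b,c,y\in\Ho^0(L)_1$. Let $[u_0:u_1]$ be homogeneous coordinates on $\IP^1$, on which $G$ acts trivially. For $t\in\IA^1$, we define $X_t\subset\IP^1\times Q$ by the two equations
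\begin{equation}\label{eq:family}
 \begin{pmatrix} a& b\\ c& ty-a\end{pmatrix}\begin{pmatrix}u_0\\ u_1\end{pmatrix}=0\,.
\end{equation}
So $X_t$ is the vanishing locus of a semi-invariant section of $M^{\oplus 2}$, where $M:=\reg(1)\boxtimes L$. The $X_t$ are the fibres of a $G$-invariant closed subscheme of $\IP^1\times Q\times\IA^1$. We write $p\colon X_t\to Q$ for the projection.

Since all entries of the matrix vanish on $Q^G$, we have, independently of $t$,
\[
 X_t^G=\coprod_{q\in Q^G}C_q\,,\qquad C_q:=\IP^1\times\{q\}\,.
\]

We now fix coordinates along these curves. Choose a section of $H$ which does not vanish at any point of $\pi(Q^G)$, and let $W\subset Q$ be the non-vanishing locus of its pull-back. This is an invariant affine neighbourhood of $Q^G$ on which $L$ is equivariantly trivialised. So we can regard $a,b,c,y$ as functions of weight $1$ on $W$. As $W$ is affine, there is a $z\in\reg(W)_2$ whose differential is non-zero at every point of $Q^G$. By Lemma \ref{lem:sections}(2), the functions
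\[
 a,\ b,\ c,\ y,\ z
\]
form a system of local parameters of $Q$ at every $q\in Q^G$.

Set $v=u_1/u_0$ and $u=u_0/u_1$. On the two charts of $\IP^1\times W$, the equations \eqref{eq:family} become
\begin{equation}\label{eq:charts}
\begin{aligned}
 a&=-bv\,, & c&=-bv^2-tyv &&\qquad\text{for } u_0\neq 0\,,\\
 a&=cu+ty\,, & b&=-cu^2-tyu &&\qquad\text{for } u_1\neq 0\,.
\end{aligned}
\end{equation}
Hence, every $X_t$ is smooth of dimension $4$ along the $C_q$. At the points of these curves, $(v,b,y,z)$ are \'etale coordinates of $X_t$ in the first chart, and $(u,c,y,z)$ in the second.

\begin{prop}\label{prop:family}
There is an open neighbourhood $T\subset\IA^1$ of $0$ over which the $X_t$ form a smooth projective family of connected fourfolds. For every $t\in T$, the quotient $X_t/G$ is terminal with nef and big canonical divisor, and
\[
 \Bs_G(X_t)\subset X_t^G\,.
\]
\end{prop}

\begin{proof}
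By Lemma \ref{lem:sections}(1), the sections $(a'u_0+b'u_1,\,c'u_0-a'u_1)$ with $a',b',c'\in\Ho^0(L)_1$ generate $M^{\oplus 2}$ on $\IP^1\times(Q\setminus Q^G)$. By Bertini's theorem, a general one vanishes transversally on this open set. Together with \eqref{eq:charts}, this shows that the section defining $X_0$ vanishes transversally everywhere. Since $\IP^1\times Q$ is proper, the same holds for all $t$ in an open neighbourhood $T$ of $0$. So the family is smooth of relative dimension $4$ over $T$.

Let $t\in T$. The line bundle $M$ is ample on the sixfold $\IP^1\times Q$. Kodaira vanishing and the Koszul resolution
\[
 0\to M^{-2}\to(M^{-1})^{\oplus 2}\to\reg_{\IP^1\times Q}\to\reg_{X_t}\to 0
\]
give $\Ho^0(\reg_{X_t})=\IC$. Hence $X_t$ is connected.

By adjunction, $\omega_{X_t}\cong p^*L^2\otimes\chi$ for some character $\chi$ of $G$. So there is a $j$ such that the sections in $\Ho^0(L^2)_j$ pull back to invariant canonical forms. By Lemma \ref{lem:sections}(1), they have no common zero outside of $p^{-1}(Q^G)=X_t^G$.

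The line bundle $p^*L$ is nef. It is also big, since its top self-intersection is $L^4\cdot M^2=2L^5>0$. As $X_t\to X_t/G$ is finite and \'etale in codimension one, the canonical divisor of $X_t/G$ is nef and big as well. Finally, at a fixed point, the cotangent space of $X_t$ has weights $(0,1,1,2)$. So the two non-trivial elements of $G$ have ages $\frac43$ and $\frac53$. Both are greater than $1$, hence $X_t/G$ is terminal by the Reid--Tai criterion \cite[(4.11)]{Reid}.
\end{proof}

\subsection{The Fibres over $t\neq 0$}

\begin{prop}\label{prop:general}
Let $t\in T\setminus\{0\}$ and $q\in Q^G$. Then $\reg_{C_q}\in\D_G(X_t)$ is an exceptional object.
\end{prop}

\begin{proof}
Write $C=C_q$ and $e=ty-a$. Since $t\neq 0$, the differentials $da,db,dc,de,dz$ form a basis of $T_q^\vee$. Let $N$ be the normal bundle of $C$ in $X_t$. By \eqref{eq:family}, its dual is the cokernel of the map
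\[
 \reg_C(-1)^{\oplus 2}\to T_q^\vee\otimes\reg_C
\]
with components $u_0\,da+u_1\,db$ and $u_0\,dc+u_1\,de$. By the Euler sequence, $N^\vee$ is the direct sum of $\reg(1)^{\oplus 2}$ in weight $1$ and $\reg$ in weight $2$. Hence, $N$ is the direct sum of $\reg(-1)^{\oplus 2}$ in weight $2$ and $\reg$ in weight $1$. The exterior powers decompose as follows.
\[
\begin{array}{c|ccc}
 & \text{weight }0 & \text{weight }1 & \text{weight }2\\ \hline
 \wedge^0N & \reg & 0 & 0\\
 \wedge^1N & 0 & \reg & \reg(-1)^{\oplus 2}\\
 \wedge^2N & \reg(-1)^{\oplus 2} & \reg(-2) & 0\\
 \wedge^3N & 0 & 0 & \reg(-2)
\end{array}
\]
The local Koszul resolutions give equivariant isomorphisms $\mathcal Ext^k(\reg_C,\reg_C)\cong\wedge^kN$. As $G$ acts trivially on $C$, the invariant part of the local-to-global spectral sequence reads
\[
 E_2^{i,k}=\Ho^i\bigl(C,(\wedge^kN)_0\bigr)\ \Longrightarrow\ \Ext_G^{i+k}(\reg_C,\reg_C)\,.
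\]
By the first column of the table, its only non-zero term is $E_2^{0,0}=\IC$.
\end{proof}

\begin{remark}
For $t=0$, the summand $\reg(-1)^{\oplus 2}$ of $N$ is replaced by $\reg\oplus\reg(-2)$. The same computation then gives $\Ext_G^2(\reg_C,\reg_C)\cong\IC\cong\Ext_G^3(\reg_C,\reg_C)$. So $\reg_C$ is not exceptional on $X_0$. This alone does not rule out that some other complex takes its place.
\end{remark}

\subsection{The Fibre over $t=0$}
The matrix in \eqref{eq:family} has trace zero for $t=0$. Hence, the invariant open neighbourhood $U:=p^{-1}(W)\subset X_0$ of $X_0^G$ maps to the resolution $T^*\IP^1$ of the cone of nilpotent $2\times 2$ matrices. Our $3$-form is the product of $dz$ and the pull-back of the symplectic form of $T^*\IP^1$.

\begin{lemma}\label{lem:theta}
There is a $\theta\in\Ho^0(U,\Omega_U^3)^G$ such that $dy\wedge\theta$ does not vanish at any point of $X_0^G$.
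\end{lemma}

\begin{proof}
On the intersection of the two charts of $U$, we have $v=u^{-1}$ and, by \eqref{eq:charts} with $t=0$, also $b=-cu^2$. Hence
\[
 db\wedge dv=(-u^2\,dc-2cu\,du)\wedge(-u^{-2}\,du)=dc\wedge du\,.
\]
So these two forms glue to a regular $2$-form $\sigma$ on $U$, which has weight $1$. As $z$ has weight $2$, the form $\theta:=\sigma\wedge dz$ is invariant. In the two charts, $dy\wedge\theta$ equals
\[
 dy\wedge db\wedge dv\wedge dz\qquad\text{and}\qquad dy\wedge dc\wedge du\wedge dz\,.
\]
At the points of $X_0^G$, these are the products of the differentials of \'etale coordinates.
\end{proof}

\begin{prop}\label{prop:special}
Let $Y$ be a smooth projective variety with trivial $G$-action such that $\omega_Y$ is globally generated. Then $\D_G(X_0\times Y)$ is indecomposable. In particular, $\D_G(X_0)$ is indecomposable.
\end{prop}

\begin{proof}
By Proposition \ref{prop:family}, we have $\Bs_G(X_0\times Y)\subset X_0^G\times Y$. Assume that there is a non-trivial semi-orthogonal decomposition. By Proposition \ref{prop:KO}, one of its pieces is an admissible subcategory whose support $Z$ is a non-empty subset of $X_0^G\times Y$.

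Let $(x,w)\in Z$, and choose $\tau\in\Ho^0(Y,\omega_Y)$ with $\tau(w)\neq 0$. Then $\theta\wedge\tau$ is an invariant form of degree $\dim(X_0\times Y)-1$ on the neighbourhood $U\times Y$ of $Z$. The function $y$ vanishes on $X_0^G\times Y$, hence on $Z$. As the fixed point locus has codimension $3$, we can apply Theorem \ref{thm:forms}. It says that $dy\wedge\theta\wedge\tau$ vanishes at $(x,w)$, which contradicts Lemma \ref{lem:theta}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $Y$ be a product of $n-4$ curves of genus $2$, so $Y$ is a point if $n=4$. Its canonical bundle is ample and globally generated. We consider the family over $T$ with fibres $X_t\times Y$.

Part (1) follows from Proposition \ref{prop:family}, and part (2) is Proposition \ref{prop:special}. For part (3), let $t\neq 0$. By Proposition \ref{prop:general} and the K\"unneth formula, the functor
\[
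 \D(Y)\to\D_G(X_t\times Y)\,,\quad F\mapsto\reg_{C_q}\boxtimes F
\]
is fully faithful. Its image is admissible since $\D(Y)$ is saturated. It has support $C_q\times Y$, so it is neither zero nor the whole category.
\end{proof}

\section{Final Comments}\label{sect:final}

\subsection{Reflections}
The assumption on the codimension of the fixed point loci cannot be dropped from Theorem \ref{thm:forms}. Let $X$ be a curve with an involution which has a fixed point $x$. Then $\reg_x$ is equivariantly exceptional, but the conclusion of the theorem fails for $\theta=1$. The step which breaks down is Lemma \ref{lem:purity}, because a fixed divisor of $g$ contributes a torsion summand to $\Ext^1(\reg_\Delta,\reg_{\Gamma_g}\otimes\omega)$.

\subsection{The Case of Varieties}\label{subsect:varieties}
For $t\neq 0$, the four-dimensional orbifold $[X_t/G]$ is minimal, its canonical base locus has dimension at most one, and its derived category is decomposable. By \cite[Cor.\ 7.4]{Pir--curves}, no smooth projective variety has these three properties. Hence, a family of smooth varieties with the behaviour of Theorem \ref{thm:main} cannot be a direct analogue of ours, and we do not know whether one exists.

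\begin{thebibliography}{BBOR}

\bibitem[Ati]{Atiyah}
M.~F. Atiyah.
\newblock On analytic surfaces with double points.
\newblock {\em Proc. Roy. Soc. London Ser. A}, 247:237--244, 1958.

\bibitem[BBOR]{BBOR}
F.~Bastianelli, P.~Belmans, S.~Okawa, and A.~T. Ricolfi.
\newblock Indecomposability of derived categories in families.
\newblock arXiv:2007.00994.

\bibitem[BK]{BK}
L.~Borisov and K.~Kemboi.
\newblock Non-existence of phantoms on some non-generic blowups of projective spaces.
\newblock Preprint, 2024.

\bibitem[BKR]{BKR}
T.~Bridgeland, A.~King, and M.~Reid.
\newblock The McKay correspondence as an equivalence of derived categories.
\newblock {\em J. Amer. Math. Soc.}, 14(3):535--554, 2001.

\bibitem[BvdB]{BvdB}
A.~Bondal and M.~Van den Bergh.
\newblock Generators and representability of functors in commutative and noncommutative geometry.
\newblock {\em Mosc. Math. J.}, 3(1):1--36, 2003.

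\bibitem[CN]{CN}
J.~A. Chen and P.~N\'u\~nez.
\newblock Derived categories of threefolds near the Noether line.
\newblock arXiv:2610.29912.

\bibitem[Kaw]{Kaw}
Y.~Kawamata.
\newblock Log crepant birational maps and derived categories.
\newblock {\em J. Math. Sci. Univ. Tokyo}, 12(2):211--231, 2005.

\bibitem[KO]{KO}
K.~Kawatani and S.~Okawa.
\newblock Nonexistence of semiorthogonal decompositions and sections of the canonical bundle.
\newblock arXiv:1508.00682.

\bibitem[Kra]{Krah}
J.~Krah.
\newblock A phantom on a rational surface.
\newblock {\em Invent. Math.}, 235:1009--1018, 2024.

\bibitem[Kuz]{Kuz--HH}
A.~Kuznetsov.
\newblock Hochschild homology and semiorthogonal decompositions.
\newblock arXiv:0904.4330.

\bibitem[Lin]{Lin}
X.~Lin.
\newblock On nonexistence of semi-orthogonal decompositions in algebraic geometry.
\newblock arXiv:2107.09564.

\bibitem[MS]{MS}
D.~R. Morrison and G.~Stevens.
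\newblock Terminal quotient singularities in dimensions three and four.
\newblock {\em Proc. Amer. Math. Soc.}, 90(1):15--20, 1984.

\bibitem[Pir1]{Pir--stably}
D.~Pirozhkov.
\newblock Stably semiorthogonally indecomposable varieties.
\newblock {\em \'Epijournal G\'eom. Alg\'ebrique}, 7:Art.~11, 2023.

\bibitem[Pir2]{Pir--curves}
D.~Pirozhkov.
\newblock Admissible subcategories supported on curves.
\newblock Preprint, 2025.

\bibitem[Rei]{Reid}
M.~Reid.
\newblock Young person's guide to canonical singularities.
\newblock In {\em Algebraic geometry, Bowdoin 1985}, Proc. Sympos. Pure Math. 46, Part 1, pages 345--414. Amer. Math. Soc., 1987.

\bibitem[Wil]{Wilson}
P.~M.~H. Wilson.
\newblock The K\"ahler cone on Calabi--Yau threefolds.
\newblock {\em Invent. Math.}, 107(3):561--583, 1992.

\bibitem[WZ]{WZ}
D.~Wu and N.~Zhang.
\newblock Indecomposability of derived categories and nef canonical divisors in dimensions three and four.
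\newblock arXiv:2610.39838.

\end{thebibliography}

\end{document}
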